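\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
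\newcommand{\pp}{\mathrm{pp}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cadlag}{c\`adl\`ag}

\title[Stochastic processes as one-dimensional Markov martingales]
{Representing general stochastic processes\\ as one-dimensional Markov martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G07, 60G44, 60J25, 60B10}

\begin{document}

\begin{abstract}
Beiglb\"ock, Pammer, Schrott and Zhang represent the Hoover--Keisler
equivalence classes of filtered processes by Markov martingale laws on an
infinitely nested space of measure-valued paths. We show that real-valued
continuous paths suffice. There is a single martingale transition function on
$[-1,1]$ whose continuous Markov laws are in bijection with the equivalence
classes. These laws form a closed convex set, and the bijection is an affine
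homeomorphism from the usual weak topology to the adapted weak topology. In
particular, the space of filtered processes is homeomorphic to $\ell^2$.

We also obtain all filtered processes from one real-valued strong Markov
martingale with jumps, by varying its initial law. The two results cannot be
merged: no representation by $[-1,1]$-valued martingales depends continuously
on the process and is Markov for the right-continuous filtration.
\end{abstract}

\maketitle

\noindent{\small\it keywords: adapted distribution, adapted weak topology,
Markov martingale, Feller--McKean diffusion}

\section{Introduction}

\subsection{Outline}

The law of a process does not record how information about the process is
revealed. Hoover and Keisler \cite{HK} introduced an equivalence relation that
does. Beiglb\"ock, Pammer, Schrott and Zhang \cite{BPSZ} proved that each
equivalence class has a canonical representative, which is a Markov martingale
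law, and that weak convergence of the representatives turns the set of classes
into a Polish space.

The price is paid in the path space. The martingales of \cite{BPSZ} take their
values in a countable product of spaces of measures on paths of measures on
paths, and so on. The paths have jumps and carry the Meyer--Zheng topology,
which is not Polish. In this article we replace that space by the continuous
paths in an interval, with the uniform norm. We then determine how much of the
strong Markov property can be kept in dimension one.

\subsection{Adapted distributions}

We use the setting of \cite{BPSZ}. A \emph{filtered process} is a tuple
$\X=(\Omega,\F,\P,(\F_t)_{t\in[0,1]},X)$, where the filtration satisfies the
usual conditions and $X$ is adapted with paths in $\M_0:=D([0,1];\R^d)$. The
space $\M_0$ carries the $J_1$-topology. The iterated prediction processes are
$\pp^0(\X):=X$ and the \cadlag{} versions of
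\[
 \pp^{r+1}_t(\X):=\law(\pp^r(\X)\mid\F_t),\qquad t\in[0,1].
\]
The process $\pp^{r+1}(\X)$ has paths in $\M_{r+1}:=D([0,1];\prob(\M_r))$, and
$\pp^\infty(\X):=(\pp^r(\X))_{r\ge1}$ has paths in
$\M_\infty:=D([0,1];\prod_{r\ge0}\prob(\M_r))$. These spaces carry the
Meyer--Zheng topology \cite{MZ} of convergence in measure for
$\lambda:=\frac12(\mathrm{Leb}+\delta_1)$.

The law of $\pp^\infty(\X)$ is the \emph{adapted distribution} of $\X$. Two
filtered processes are equivalent if their adapted distributions agree, and
$\FP$ is the set of equivalence classes. We identify a class with its adapted
distribution. This gives $\FP$ a convex structure and a topology, the
\emph{adapted weak topology}. The main results of \cite{BPSZ} describe the
adapted distributions as martingale laws on $\M_\infty$ (Theorems~1.2 and~1.3
there) and show that $\FP$ is Polish (Theorem~1.5 there).

\subsection{Continuous Markov martingales}

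Let $\sfC:=C([0,2];[-1,1])$, with the uniform norm and canonical process $N$.
By a \emph{martingale transition function} $p$ we mean Borel sets
$E_t\subseteq[-1,1]$, $0<t\le2$, and Borel probability kernels $p_{s,t}$ from
$E_s$ to $E_t$, $0<s<t\le2$, which satisfy the Chapman--Kolmogorov equations
and $\int x'\,p_{s,t}(x,dx')=x$. We write $\cR(p)$ for the set of all
$P\in\prob(\sfC)$ such that, for $0<s<t\le2$,
\[
 N_s\in E_s\quad\text{and}\quad
 \law_P(N_t\mid N_u:u\le s)=p_{s,t}(N_s,\cdot)\qquad P\text{-a.s.}
\]
Every $P\in\cR(p)$ is the law of a continuous Markov martingale. Let
$\mathcal B^P$ be the completed Borel $\sigma$-algebra and $(\cN^P_t)$ the usual
augmentation of the filtration generated by $N$.

\begin{theorem}\label{thm:main}
There are a martingale transition function $p$ and a Borel map
$\Xi:[-1,1]\to\M_0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
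\item For every $P\in\cR(p)$, the tuple
$\X^P:=(\sfC,\mathcal B^P,P,(\cN_t^P)_{t\in[0,1]},\Xi(N_2))$ is a filtered
process.
\item The set $\cR(p)$ is convex and weakly closed in $\prob(\sfC)$.
\item The map $P\mapsto\X^P$ is an affine homeomorphism from $\cR(p)$ onto
$\FP$.
\item The joint law of $(N,\Xi(N_2))$ depends continuously on $P\in\cR(p)$.
\end{enumerate}
\end{theorem}

Thus every filtered process is equivalent to a fixed functional of exactly one
continuous Markov martingale with transition function $p$. Adapted weak
convergence becomes ordinary weak convergence of continuous real processes. The
objects $p$ and $\Xi$ involve choices, but these are made once and do not
depend on the process. Letting $N$ run beyond time $1$ is necessary, see
Remark~\ref{rem:sharp}.

Combined with the classification of closed convex sets, Theorem~\ref{thm:main}
identifies the Polish space $\FP$.

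\begin{corollary}\label{cor:l2}
The space $\FP$ is homeomorphic to the Hilbert space $\ell^2$.
\end{corollary}

\subsection{The strong Markov property}

The Markov property in Theorem~\ref{thm:main} refers to fixed times and to the
raw filtration. If jumps are allowed, one real martingale which is strong
Markov and time-homogeneous contains all filtered processes. In the next
statement $N$ is the canonical process on $D([0,\infty);[-1,1])$.

\begin{theorem}\label{thm:strong}
There are a Borel set $E\subseteq[-1,1]$, a Borel map $g:[-1,1]\to\R^d$ and a
Borel family $(Q_x)_{x\in[-1,1]}$ of laws on $D([0,\infty);[-1,1])$ with the
following properties. For $\nu\in\prob(E)$ put $Q_\nu:=\int Q_x\,\nu(dx)$, and
let $(\cN_t)$ be the usual $Q_\nu$-augmentation of the filtration of $N$.
\begin{enumerate}[label=(\alph*)]
\item Under $Q_\nu$ the process $N$ is a martingale with initial law $\nu$, and
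$\law(N_{T+\cdot}\mid\cN_T)=Q_{N_T}$ for every finite $(\cN_t)$-stopping time
$T$.
\item The process $(g(N_t))_{t\in[0,1]}$ is $Q_\nu$-a.s.\ \cadlag{}. Together
with $(\cN_t)_{t\in[0,1]}$ it forms a filtered process $\X^\nu$.
\item The map $\nu\mapsto\X^\nu$ is an affine bijection from $\prob(E)$ onto
$\FP$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:strong} makes no claim about continuity. One would like to
have both theorems at once, that is, a real strong Markov martingale whose law
depends continuously on the class. Our last result rules this out under much
weaker requirements.

\begin{theorem}\label{thm:no}
Fix $t_0\in[0,1)$. It is impossible to select from every class in $\FP$ a
filtered process $\X$, together with a \cadlag{} $[-1,1]$-valued
$(\F_t)$-martingale $(N_t)_{t\in[0,1]}$, in such a way that
\begin{enumerate}[label=(\roman*)]
\item for every $t\in[t_0,1)$, the conditional law $\law(X_1\mid\F_t)$ is
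a.s.\ a function of $N_t$, and
\item the joint law of $(N,X_1)$ depends continuously on the class, where the
paths of $N$ carry the Meyer--Zheng topology.
\end{enumerate}
\end{theorem}

Condition (i) holds whenever $N$ is Markov for $(\F_t)$ and $X_1$ is a function
of the terminal value of $N$. The selection need not be affine, and $N$ need
not generate the filtration.

The infinite-dimensional martingale of \cite{BPSZ} satisfies (i) and (ii).
Theorem~\ref{thm:strong} gives (i). Theorem~\ref{thm:main} gives (ii), and it
gives (i) outside a countable set of times that depends on the class
(Remark~\ref{rem:almost}). By Theorem~\ref{thm:no} these exceptional times
cannot be removed. We do not know whether (i) and (ii) can be combined for
unbounded martingales, or for martingales in $\R^m$ with $2\le m<\infty$.

\subsection{Related literature}

The closest earlier work is \cite{BPSZ}, which builds on Knight \cite{Kn},
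Aldous \cite{Al}, Hoover--Keisler \cite{HK} and Hoover \cite{Ho}. We take the
adapted distribution and the compactness theorem from there as input. The idea
that a single Markov transition function can carry all processes is Knight's;
his state space is a space of measures. The adapted weak topology is metrized by
an adapted Wasserstein distance in \cite{BBPSZ}, following the discrete-time
theory of \cite{BBP}. In finite discrete time, all filtered processes are
realized on a cube with Lebesgue measure in \cite{BPS}. We know of no earlier
representation of $\FP$ by finite-dimensional martingales.

The building block for Theorem~\ref{thm:main} is the diffusion of Feller and
McKean \cite{FM}. The gap between the Markov and the strong Markov property of
continuous real martingales is known from the fitting problem. Lowther
\cite{Lo} showed that the strong Markov ones are determined by their marginals,
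while \cite{BLPS} uses time-changed Brownian motions to construct Markov ones
which are not. The conditioning argument in Lemma~\ref{lem:spec} is in the
spirit of Dynkin \cite{Dy}. Lemma~\ref{lem:singular} rests on an estimate of
Krylov type \cite{Kr}, which we prove in the form needed.
Corollary~\ref{cor:l2} is an application of a theorem of Klee, Dobrowolski and
Toru\'nczyk, see \cite{BC}; it does not use the finer features of our
representation.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} describes adapted distributions in real coordinates.
Theorem~\ref{thm:main} and Corollary~\ref{cor:l2} are proved in
Section~\ref{sec:cont}, Theorem~\ref{thm:strong} in Section~\ref{sec:strong},
and Theorem~\ref{thm:no} in Section~\ref{sec:no}. These three sections can be
read independently.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Spaces of probability measures carry the weak topology. `Function of' always
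means `Borel function of'. We use without comment that an injective Borel map
between standard Borel spaces has Borel range and Borel inverse
\cite[Section~15.A]{Ke}. We need the following facts from \cite{BPSZ}.
\begin{enumerate}[label=(F\arabic*)]
\item The spaces $\M_r$, $r\le\infty$, are homeomorphic to Borel subsets of
Polish spaces, and the prediction processes have \cadlag{} versions
(Sections~2--4).
\item\label{F2} A sequence converges in $\FP$ if and only if the laws of
$\pp^r$ converge for every finite $r$ (Lemma~5.4).
\item\label{F3} The space $\FP$ is Polish. A subset is relatively compact if and
only if the corresponding laws of $X$ are tight on $\M_0$ (Theorems~1.5
and~1.6).
\end{enumerate}

\subsection{Real coordinates}

Let $\M\subseteq\M_\infty$ be the Borel set of paths $z=(z^r)_{r\ge1}$ for which
there is $z^0\in\M_0$ such that
\[
 z^{r+1}_1=\delta_{z^r}\quad(r\ge0),\qquad
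 z^1_q(\{x:x_q=z^0_q\})=1\quad(q\in\Q\cap[0,1]).
\]
Every adapted distribution is concentrated on $\M$, and $z\mapsto z^0$ is
continuous on $\M$. We write $Z$ for the canonical process on $\M$, and also for
an $\M$-valued random variable.

For each $r\ge0$ fix countably many continuous functions $f:\M_r\to[0,1]$ whose
integrals separate the points of $\prob(\M_r)$. Enumerate all pairs $(r,f)$ by
$k\in\N$ and put
\[
 \zeta^k_t:=\int f\,dZ^{r+1}_t,\qquad \zeta:=(\zeta^k)_{k\in\N},\qquad
 \zeta_t:=\zeta_1\ \text{ for }t>1 .
\]
The process $\zeta$ is \cadlag{}, $Z_t$ is a function of $\zeta_t$, and
$\zeta^k_1=f(Z^r)$. The next lemma restates the representation theorem of
\cite{BPSZ} in these coordinates.

\begin{lemma}\label{lem:coord}\
\begin{enumerate}[label=(\alph*)]
\item The map $\mu\mapsto\E_\mu[\zeta_1]$ is injective on $\prob(\M)$.
\item Let $Z$ be an $\M$-valued random variable on a filtered space satisfying
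the usual conditions. If $\zeta$ is a martingale, then $X:=Z^0$ defines a
filtered process $\X$ with $\pp^\infty(\X)=Z$ a.s.
\item The adapted distributions are exactly the $\mu\in\prob(\M)$ under which
$\zeta$ is a martingale in its own filtration.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector $\E_\mu[\zeta_1]$ determines the law of every $Z^r$, and $Z^r$
determines $Z^0,\dots,Z^{r-1}$.

(b) For $k=(r,f)$ we have $\E[f(Z^r)\mid\F_t]=\zeta^k_t$. Hence
$\law(Z^r\mid\F_t)=Z^{r+1}_t$, and induction gives $\pp^r(\X)=Z^r$. For rational
$q$, the variable $Z^0_q$ is a function of $Z^1_q$. So $Z^0$ is adapted, by
right-continuity of the paths and of the filtration.

(c) One inclusion is the definition of the prediction processes. The other
follows from (b), applied to the usual augmentation of the filtration of
$\zeta$.
\end{proof}

Let $\Gamma$ be the inverse of the map in (a). For every $\sigma$-algebra
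$\mathcal H$ we then have
\begin{equation}\label{eq:Gamma}
 \law(Z\mid\mathcal H)=\Gamma(\E[\zeta_1\mid\mathcal H]).
\end{equation}

\begin{remark}\label{rem:enlarge}
Suppose that the filtration of $\X$ is enlarged, from time $t_0$ on, by a
variable which is conditionally independent of $\F_1$ given $\F_{t_0}$. Then
martingales remain martingales. By Lemma~\ref{lem:coord}(b), the class of $\X$
does not change.
\end{remark}

\subsection{A stability estimate}

Let $d_0$ be the usual Skorohod metric truncated at $1$; it is dominated by the
uniform distance. Given $d_r$, let $\mathcal W_r$ be the associated
$1$-Wasserstein distance, and put
$d_{r+1}(z,z'):=\int\mathcal W_r(z_t,z'_t)\,\lambda(dt)$. Then $d_r\le1$
metrizes $\M_r$. By \ref{F2}, the space $\FP$ is metrized by
\[
 \rho(\X,\Y):=\sum_{r\ge0}2^{-r-2}\,
 \mathcal W_r\big(\law(\pp^r(\X)),\law(\pp^r(\Y))\big).
\]

\begin{lemma}\label{lem:stable}
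Let $\X,\Y$ be filtered processes on one probability space. Suppose that
$\sup_t|X_t-Y_t|\le\delta$ and that the two filtrations agree outside
$[t_0,t_0+\delta)\subseteq[0,1)$. Then $\rho(\X,\Y)\le\delta$.
\end{lemma}

\begin{proof}
Put $a_r:=\E\,d_r(\pp^r(\X),\pp^r(\Y))$, so that $a_0\le\delta$. If the
filtrations agree at $t$, then the conditional law of $(\pp^r(\X),\pp^r(\Y))$
couples $\pp^{r+1}_t(\X)$ and $\pp^{r+1}_t(\Y)$. Hence $a_{r+1}\le a_r+\delta$,
and $\rho(\X,\Y)\le\sum_r2^{-r-2}(r+1)\delta=\delta$.
\end{proof}

\section{Representation by continuous martingales}\label{sec:cont}

We describe $Z$ by countably many numbers $V_j\ge0$, where $V_j$ is known at a
deterministic time $s_j$. At time $s_j$ we launch infinitely many independent
diffusions which run at speed $V_j$. At each fixed time all of them sit at
rational points, so their positions can be stored in one real number $N_t$. The
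law of large numbers recovers the speeds from the positions.

\subsection{The Feller--McKean diffusion}

Put $K:=\Q\cap[-1,1]$. Let $m$ be a finite measure concentrated on
$K\cap(-1,1)$ which charges every point of this set. Let $\beta$ be the regular
diffusion in natural scale with speed measure $m$, absorbed at $\pm1$, and let
$\P_y$ be its law when started at $y$. It is a continuous time-homogeneous
Markov martingale. On $(-1,1)$ its transition kernels are symmetric with respect
to $m$, see \cite[Section~4.11 and Chapter~5]{IM}. Put
$\pi_u:=\P_0(\beta_u\in\cdot)$ and $\varphi(u):=\int x^2\,\pi_u(dx)$.

\begin{lemma}\label{lem:FM}\
\begin{enumerate}[label=(\alph*)]
\item For $y\in K$ and $\epsilon>0$ there is a finite set $F\subseteq K$ such
that $\P_y(\beta_u\notin F)\le\epsilon$ for all $u\ge0$.
\item The function $\varphi$ is strictly increasing. In particular,
$u\mapsto\pi_u$ is injective.
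\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $y=\pm1$ is trivial. For $|y|<1$ and Borel $A\subseteq(-1,1)$,
symmetry gives
\[
 m(\{y\})\,\P_y(\beta_u\in A)=\int_A\P_x(\beta_u=y)\,m(dx)\le m(A).
\]
Take $F\ni\pm1$ with $m((-1,1)\setminus F)\le\epsilon\,m(\{y\})$.

(b) By (a) and continuity of the paths, $\pi_u(\{0\})\to1$ as $u\to0$. Hence
$\pi_u(\{0\})\ge\pi_{u/n}(\{0\})^n>0$ for every $u$ and large $n$. Moreover
$\varphi(v)>0$ for $v>0$, since otherwise $\beta$ would never leave $0$. Thus
\[
 \varphi(u+v)-\varphi(u)=\E_0(\beta_{u+v}-\beta_u)^2
 \ge\pi_u(\{0\})\,\varphi(v)>0.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:FM}(a) we can choose finite sets
$\{-1,0,1\}=F_1\subseteq F_2\subseteq\cdots$ with union $K$ such that
$\P_y(\beta_u\notin F_{n+1})\le2^{-n}$ for all $y\in F_n$ and $u\ge0$. Put
\[
 \Sigma:=\{y\in K^\N:\text{ there is $k$ such that $y_n\in F_{n+k}$ for all }n\}.
\]

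\begin{lemma}\label{lem:code}\
\begin{enumerate}[label=(\alph*)]
\item If $y\in\Sigma$, $u_n\ge0$, and $\beta^n$ has law $\P_{y_n}$, then
$(\beta^n_{u_n})_n\in\Sigma$ a.s.
\item There are $\epsilon_n>0$ with $\sum_n\epsilon_n\le1$ such that
$\code(y):=\sum_n\epsilon_ny_n$ is injective on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y_n\in F_{n+k}$ for all $n$. By Borel--Cantelli, a.s.\
$\beta^n_{u_n}\in F_{n+k+1}$ for all large $n$. The finitely many remaining
coordinates lie in $K$ a.s., and are accommodated by increasing $k$.

(b) Put $\epsilon_1:=1/2$. Suppose that $\epsilon_1,\dots,\epsilon_n$ are
linearly independent over $\Q$. Let $\gamma_n>0$ be the least distance between
the sums $\sum_{i\le n}\epsilon_iy_i$ for distinct $y\in(F_{2n})^n$. Choose
$0<\epsilon_{n+1}\le\min(\epsilon_n/2,\gamma_n/5)$ outside the $\Q$-span of
$\epsilon_1,\dots,\epsilon_n$.

If $y\ne y'$ lie in $\Sigma$, then for large $n$ their first $n$ coordinates
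form distinct elements of $(F_{2n})^n$. Hence
$|\code(y)-\code(y')|\ge\gamma_n-2\sum_{i>n}\epsilon_i\ge\gamma_n/5>0$.
\end{proof}

\subsection{The speeds}

Every Polish space is homeomorphic to a closed subset of $\R^\N$
\cite[Theorem~4.17]{Ke}. Taking positive and negative parts, we fix an embedding
$(h_l)_{l\in\N}:\M_0\to[0,\infty)^\N$ with closed range. Let $(V_j,s_j)_{j\in J}$
be the countable list of the pairs
\[
 \Big(\int_a^b\zeta^k_u\,du,\ b\Big),\qquad(\zeta^k_1,\,1),\qquad(h_l(Z^0),\,1),
\]
where $k,l\in\N$ and $0\le a<b\le1$ are rational. Each $V_j:\M\to[0,\infty)$ is
continuous, and $0<s_j\le1$. For $0<t\le2$ put
\[
 V_{<t}:=(V_j)_{j:\,s_j<t},\qquad \G_{t-}:=\sigma(\zeta_u:u<t).
\]
Since $\zeta$ is right-continuous, $\G_{t-}=\sigma(V_{<t})$. For $t>1$ the map
$V_{<t}$ is injective on $\M$.

For $0<s\le2$ let $\A_s$ be the set of $\mu\in\prob(\M)$ such that
\begin{equation}\label{eq:As}
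 \E_\mu[\zeta_1\mid\G_{t-}]=\zeta_{t-}\qquad\text{for all }t\in[s,2].
\end{equation}
By martingale convergence and Lemma~\ref{lem:coord}(c), $\bigcap_{s>0}\A_s$ is
the set of adapted distributions. Martingale convergence also shows that it
suffices to require \eqref{eq:As} for $t=s$ and for rational $t$. So $\A_s$ is
defined by the countably many equations
\begin{equation}\label{eq:linear}
 \E_\mu[(\zeta_1^k-\zeta^k_{t-})\one_A]=0,
\end{equation}
where $k\in\N$, $t\in\{s\}\cup(\Q\cap[s,2])$, and $A$ runs through a countable
algebra generating $\G_{t-}$. In particular, $\A_s$ is Borel and stable under
mixtures.

Let $W_s$ be the set of vectors $w$ such that some $\mu\in\A_s$ is concentrated
on $\{V_{<s}=w\}$.

\begin{lemma}\label{lem:spec}
For $w\in W_s$ this measure is unique; denote it by $\Gamma_s(w)$. The set $W_s$
and the map $\Gamma_s$ are Borel. If $\mu\in\A_s$ and $t\in[s,2]$, then
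$\mu$-a.s.
\[
 V_{<t}\in W_t\qquad\text{and}\qquad\mu(\,\cdot\mid\G_{t-})=\Gamma_t(V_{<t}).
\]
\end{lemma}

\begin{proof}
If $\mu\in\A_s$ is concentrated on $\{V_{<s}=w\}$, then $\E_\mu[\zeta_1]$ is the
constant value of $\zeta_{s-}$ on this set. Uniqueness follows from
Lemma~\ref{lem:coord}(a). The pairs $(w,\mu)$ in question form a Borel set which
projects injectively onto $W_s$. This gives the measurability claims.

Now let $\mu\in\A_s$ and $t\ge s$. Almost every conditional law of $\mu$ given
$V_{<t}=w$ is concentrated on $\{V_{<t}=w\}$. Almost every one also satisfies
the equations \eqref{eq:linear} which define $\A_t$, because
$\G_{t-}\subseteq\G_{u-}$ for $u\ge t$. It is therefore equal to $\Gamma_t(w)$.
\end{proof}

\subsection{The transition function}

Fix a map $n\mapsto j(n)$ from $\N$ to $J$ which takes every value infinitely
often. For $0<s\le2$ let $\mathsf S_s$ be the Borel set of pairs
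$(w,y)\in W_s\times\Sigma$ such that
\begin{itemize}
\item $y_n=0$ whenever $s_{j(n)}\ge s$, and
\item for every $j$ with $s_j<s$ and every $q\in K$, the limiting frequency of
$q$ in the sequence $(y_n)_{n:\,j(n)=j}$ is $\pi_{w_j(s-s_j)}(\{q\})$.
\end{itemize}
By Lemma~\ref{lem:FM}(b), $y$ determines $w$. Hence $(w,y)\mapsto\code(y)$ is a
Borel isomorphism from $\mathsf S_s$ onto a Borel set $E_s\subseteq[-1,1]$.

Given $s\in[0,2]$, $\mu\in\prob(\M)$ and $y\in\Sigma$, take independent random
variables $Z\sim\mu$ and $\beta^n\sim\P_{y_n}$, $n\in\N$. For $t\in[s,2]$ set
\begin{equation}\label{eq:N}
 Y^n_t:=\beta^n\big(V_{j(n)}\cdot(t-s\vee s_{j(n)})^+\big),\qquad
 N_t:=\sum_n\epsilon_nY^n_t .
\end{equation}
Conditionally on $Z$, the $Y^n$ are independent continuous martingales. So $N$
is a continuous martingale with values in $[-1,1]$. We use the law of $(Z,Y)$ in
two cases.
\begin{itemize}
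\item We call it $\bP_\mu$ if $s=0$, $y=0$ and $\mu$ is an adapted distribution.
\item We call it $\bP_{s,x}$ if $x\in E_s$ corresponds to
$(w,y)\in\mathsf S_s$ and $\mu=\Gamma_s(w)$.
\end{itemize}
The map $x\mapsto\bP_{s,x}$ is Borel.

\begin{lemma}\label{lem:markov}
Consider $\bP_{s,x}$, or $\bP_\mu$ with $s=0$, and let $t\in(s,2]$.
\begin{enumerate}[label=(\alph*)]
\item Almost surely $(V_{<t},Y_t)\in\mathsf S_t$. In particular, $N_t\in E_t$
and $(V_{<t},Y_t)$ is a function of $N_t$.
\item The conditional law of $(Z,Y|_{[t,2]})$ given $(V_{<t},Y|_{[s,t]})$ is
$\bP_{t,N_t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $V_{<t}\in W_t$ by Lemma~\ref{lem:spec}. Now condition on $Z$. Then
$Y_t\in\Sigma$ by Lemma~\ref{lem:code}(a), and $Y_t^n=0$ whenever
$s_{j(n)}\ge t$.

Fix $j$ with $s_j<t$, and put $u:=V_j(s-s_j)^+$ and $v:=V_j(t-s\vee s_j)$. The
empirical distributions of $(y_n)_{j(n)=j}$ converge pointwise on $K$ to the
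probability $\pi_u$, hence in total variation. By the strong law for bounded
independent variables, the frequency of $q'\in K$ in $(Y^n_t)_{j(n)=j}$ tends
a.s.\ to
\[
 \sum_{q\in K}\pi_u(\{q\})\,\P_q(\beta_v=q')=\pi_{u+v}(\{q'\}).
\]
As $u+v=V_j(t-s_j)$, this proves (a).

(b) The conditional law of $Y|_{[s,t]}$ given $Z$ depends only on $V_{<t}$.
Hence $Z$ and $Y|_{[s,t]}$ are conditionally independent given $V_{<t}$, and
Lemma~\ref{lem:spec} yields $\law(Z\mid V_{<t},Y|_{[s,t]})=\Gamma_t(V_{<t})$.
Given $Z$ and $Y|_{[s,t]}$, the Markov property of the $\beta^n$ shows that $Y$
continues as in \eqref{eq:N}, with $(t,Y_t)$ in place of $(s,y)$.
\end{proof}

We define $p_{s,t}(x,\cdot):=\bP_{s,x}(N_t\in\cdot)$. Lemma~\ref{lem:markov}
shows that $p_{s,t}(x,E_t)=1$, and that $N$ is Markov with kernels $p$ under
every $\bP_{s,x}$ and $\bP_\mu$. In particular the Chapman--Kolmogorov equations
hold at every point, so $p$ is a martingale transition function.

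Since $V_{<2}$ is injective, Lemma~\ref{lem:markov}(a) provides a Borel map
$\Delta:E_2\to\M$ such that $Z=\Delta(N_2)$ a.s.\ under all these laws. We put
$\Xi:=Z^0\circ\Delta$ on $E_2$ and $\Xi:=0$ elsewhere.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an adapted distribution $\mu$ let $P_\mu\in\cR(p)$ be the law of $N$ under
$\bP_\mu$. The map $\mu\mapsto P_\mu$ is affine.

\emph{Step 1: $\X^{P_\mu}$ is a filtered process with adapted distribution
$\mu$.} By Lemma~\ref{lem:markov}, for $t>0$ the path $(\zeta_u)_{u<t}$ is a
function of $N_t$, and $\E[\zeta_1\mid N_u:u\le t]=\zeta_{t-}$. Letting $t$
decrease to $s\in[0,1]$ gives $\E[\zeta_1\mid\cN_s^{P_\mu}]=\zeta_s$. Now apply
Lemma~\ref{lem:coord}(b) to $Z=\Delta(N_2)$. In particular,
$\mu\mapsto P_\mu$ is injective.

\emph{Step 2: every $P\in\cR(p)$ is of the form $P_\mu$.} For $0<s<2$ put
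$\bP^s:=\int\bP_{s,x}\,P(N_s\in dx)$. The process $N|_{[s,2]}$ has the same law
under $\bP^s$ as under $P$, since the initial laws and the transition kernels
agree. So the law of $Z=\Delta(N_2)$ under $\bP^s$ is a measure $\mu$ which does
not depend on $s$. For each $s$ it is a mixture of elements of $\A_s$. Hence
$\mu$ is an adapted distribution.

The process $\sum_{n:\,s_{j(n)}\ge s}\epsilon_nY^n$ on $[s,2]$ has the same law
under $\bP^s$ and $\bP_\mu$. Indeed, in both cases $Z\sim\mu$, and the $\beta^n$
involved are independent of $Z$ and start at $0$. This process differs from $N$
by at most $\sum_{n:\,s_{j(n)}<s}\epsilon_n$, which tends to $0$ as $s\to0$
because all $s_j$ are positive. Thus $P$ and $P_\mu$ have the same
finite-dimensional distributions on $(0,2]$, and $P=P_\mu$.

\emph{Step 3: continuity.} Fix continuous paths $\beta^n$. Then the path $N$ in
\eqref{eq:N} is a continuous function of $Z\in\M$, since the $V_j$ are
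continuous and the series converges uniformly. The same is true of $Z^0$. By
dominated convergence, $z\mapsto\E[G(N,Z^0)\mid Z=z]$ is bounded and continuous
for every $G\in C_b(\sfC\times\M_0)$. Hence the law of $(N,Z^0)$ under $\bP_\mu$
depends continuously on $\mu$.

\emph{Step 4: closedness and continuity of the inverse.} Suppose that
$P_{\mu_i}\to P$ in $\prob(\sfC)$. The sequence is tight and $N$ is bounded, so
\[
 \lim_{\theta\downarrow0}\ \sup_i\ \E_{P_{\mu_i}}(N_{1+\theta}-N_1)^2=0 .
\]
Fix $l$ and choose $n$ such that $(V_{j(n)},s_{j(n)})=(h_l(Z^0),1)$. Given $Z$,
the increments of the components of $Y$ are independent and centred. Therefore
\[
 \E_{P_{\mu_i}}(N_{1+\theta}-N_1)^2
 \ge\epsilon_n^2\,\E_{\mu_i}\varphi(\theta\,h_l(Z^0))
 \ge\epsilon_n^2\,\varphi(1)\,\mu_i\big(h_l(Z^0)\ge1/\theta\big).
\]
So the laws of $h_l(Z^0)$ are tight for each $l$. Since $(h_l)_l$ is an
embedding with closed range, the laws of $Z^0$ are tight on $\M_0$. By
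\ref{F3}, the sequence $(\mu_i)$ is relatively compact in $\FP$. Every limit
point $\mu$ satisfies $P_\mu=P$ by Step~3, so there is only one by Step~1.
Hence $P\in\cR(p)$ and $\mu_i\to\mu$.

Steps 1--4 prove (a)--(d).
\end{proof}

\begin{remark}\label{rem:almost}
We have $\law(X\mid\cN^P_t)=Z^1_t$, and for $t\in(0,1]$ the left limit
$Z^1_{t-}$ is a function of $N_t$. So condition (i) of Theorem~\ref{thm:no}
holds at every $t>0$ which is not one of the countably many fixed jump times of
$Z^1$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:l2}]
A separable closed convex subset of a Fr\'echet space is homeomorphic to
$\ell^2$ if it is not locally compact \cite[Theorem~1]{BC}. The space
$\prob(\sfC)$ is complete and separable in the bounded Lipschitz metric. It
embeds affinely and isometrically into the dual of the bounded Lipschitz
functions. So $\cR(p)$ is a separable closed convex subset of a Banach space.

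It remains to see that $\FP$ is not locally compact. Let $\mu_n$ be the class of
the constant process $(n,0,\dots,0)$. For $\mu\in\FP$ and $0<\epsilon<1$, the
classes $(1-\epsilon)\mu+\epsilon\mu_n$ lie within $\rho$-distance $\epsilon$ of
$\mu$. By \ref{F3} they do not form a relatively compact set.
\end{proof}

\section{Representation by a strong Markov martingale}\label{sec:strong}

We now record $Z$ by countably many switches. Each switch is turned on at a
stopping time and is stored in one digit of $N$. Random signs make $N$ a
martingale.

Fix a homeomorphism $\psi:\R\to(0,1)$. Let $(\chi^k)_{k\in\N}$ enumerate the
processes $\zeta^k$ and $1-\zeta^k$, together with $\psi(x)$ and $1-\psi(x)$ for
each of the $d$ components $x$ of $Z^0$. Let $(\tau_i)_{i\in\N}$ enumerate the
Borel maps $\M\to[0,1]\cup\{\infty\}$ given by
\[
 \inf\Big\{t\in[q,1]:\sup_{u\in[q,t]}\chi^k_u\ge c\Big\}\qquad\text{and}\qquad
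 \begin{cases}q&\text{if }\chi^k_q\ge c,\\ \infty&\text{otherwise,}\end{cases}
\]
where $k\in\N$ and $q,c\in\Q\cap[0,1]$. For $z\in\M$ and
$\theta\in\{-1,1\}^\N$ put
\begin{equation}\label{eq:digits}
 N_t:=\sum_i4^{-i}\big(\one_{\{\tau_i=0\}}+\theta_i\one_{\{0<\tau_i\le t\}}\big),
 \qquad t\ge0 .
\end{equation}
The series converges uniformly, so $N$ is \cadlag{}, and $|N|\le1/3$.

\begin{lemma}\label{lem:decode}
There are Borel maps $\mathsf t,\mathsf a,g$ on $[-1,1]$ such that, for all $z$,
$\theta$ and $t\ge0$,
\[
 \mathsf t(N_t)=t\wedge1,\qquad\mathsf a(N_t)=\zeta_t,\qquad
 g(N_t)=Z^0_{t\wedge1}.
\]
\end{lemma}

\begin{proof}
Since $N$ is constant after time $1$, we may assume $t\le1$. Expansions in base
$4$ with digits in $\{-1,0,1\}$ are unique, so $N_t$ determines the set
$\{i:\tau_i\le t\}$. The switches with $c=0$ give $t$. The remaining ones give
$\chi^k_q$ and $\sup_{[q,t]}\chi^k$ for all $k$ and all rational $q\le t$. This
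settles the case $t=0$.

For $t>0$, letting $q\uparrow t$ gives $\chi^k_{t-}$ and
$\chi^k_{t-}\vee\chi^k_t$. The same applied to $1-\chi^k$ gives
$\chi^k_{t-}\wedge\chi^k_t$. These three numbers determine $\chi^k_t$. All
operations used are Borel.
\end{proof}

From now on the $\theta_i$ are independent symmetric signs, independent of $Z$.
If $|x|\le1/3$ and $\mathsf a(x)$ lies in the domain of $\Gamma$, let $Q_x$ be
the law of the path
\[
 u\mapsto x+\sum_i4^{-i}\theta_i\one_{\{\mathsf t(x)<\tau_i\le\mathsf t(x)+u\}},
 \qquad\text{where }Z\sim\Gamma(\mathsf a(x)).
\]
For all other $x$, let $Q_x$ be the Dirac measure at the constant path $x$.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $\mu$ be an adapted distribution and $Z\sim\mu$. Define $N$ by
\eqref{eq:digits}, and let $(\cN_t)$ be the usual augmentation of its
filtration.

\emph{Step 1: $N$ represents $\mu$.} By Lemma~\ref{lem:decode}, $\zeta$ is
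$(\cN_t)$-adapted. Moreover, $(\cN_t)$ is contained in the usual augmentation of
$\sigma(\theta,\zeta_u:u\le t)$, in which $\zeta$ is a martingale. So $\zeta$ is
an $(\cN_t)$-martingale. By Lemma~\ref{lem:coord}(b), the process
$g(N)=Z^0$ with the filtration $(\cN_t)$ has adapted distribution $\mu$.

\emph{Step 2: $N$ is a strong Markov martingale.} Let
$(\mathcal H_t)\supseteq(\cN_t)$ be the usual augmentation of
$\sigma(Z,\theta_i\one_{\{\tau_i\le t\}}:i\in\N)$. For finite nonempty
$I\subseteq\N$ we have
\[
 \E\Big[\prod_{i\in I}\theta_i\,\Big|\,\mathcal H_t\Big]
 =\prod_{i\in I}\theta_i\one_{\{\tau_i\le t\}} .
\]
This is clear before augmentation, and it persists because the right-hand side
is right-continuous. Taking singletons $I$ shows that $N$ is a martingale.

Let $T$ be a finite $(\cN_t)$-stopping time. By optional stopping, given
$\mathcal H_T$ the signs $\theta_i$ with $\tau_i>T$ are independent and
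symmetric. Optional stopping and \eqref{eq:Gamma} also give
$\law(Z\mid\cN_T)=\Gamma(\zeta_T)=\Gamma(\mathsf a(N_T))$. Finally,
\[
 N_{T+u}=N_T+\sum_i4^{-i}\theta_i\one_{\{T\wedge1<\tau_i\le(T\wedge1)+u\}},
 \qquad T\wedge1=\mathsf t(N_T).
\]
Hence $\law(N_{T+\cdot}\mid\cN_T)=Q_{N_T}$. For $T=0$ this says that $N$ has law
$Q_\nu$, where $\nu:=\law(N_0)$. The assertions of Steps 1 and 2 therefore pass
to the canonical space under $Q_\nu$. For the \cadlag{} property of $g(N)$, note
that the paths of the form \eqref{eq:digits} form an analytic set of full
measure.

\emph{Step 3: the initial laws.} Let $A$ be the Borel set of all $a$ such that
$\Gamma(a)$ is defined, is an adapted distribution, and is concentrated on
$\{\zeta_0=a\}$. The martingale property of $\zeta$ is expressed by countably
many linear equations, and it is preserved by conditioning on $\zeta_0$. With
\eqref{eq:Gamma} we get $\zeta_0\in A$ a.s.\ and
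$\mu=\int\Gamma(a)\,\mu(\zeta_0\in da)$.

Conversely, for $\alpha\in\prob(A)$ the mixture $\int\Gamma(a)\,\alpha(da)$ is an
adapted distribution under which $\zeta_0\sim\alpha$. So
$\mu\mapsto\law_\mu(\zeta_0)$ is an affine bijection from $\FP$ onto $\prob(A)$.

On $\M$ the value $Z^0_0$ is a function of $\zeta_0$. Hence $N_0$ is a function
of $\zeta_0$, and this function is injective on $A$ by Lemma~\ref{lem:decode}.
Let $E$ be the image of $A$. Then $\mu\mapsto\law(N_0)$ is an affine bijection
from $\FP$ onto $\prob(E)$, whose inverse is $\nu\mapsto\X^\nu$.
\end{proof}

\section{The obstruction in dimension one}\label{sec:no}

The proof of Theorem~\ref{thm:no} has two parts. First, a real martingale whose
current value remembers a diffuse random variable is orthogonal to every
Brownian motion. Second, information arriving at time $t_0$ can be approximated
by information arriving in two quick stages, and this can be done in many
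incompatible ways. We show that a continuous selection cannot respond to all of
them.

\subsection{Martingales with memory}

We write $[N]^c$ for the continuous part of the quadratic variation.

\begin{lemma}\label{lem:singular}
Let $(N_t)_{t\in[t_0,t_1]}$ be a \cadlag{} $[-1,1]$-valued martingale, and let
$U$ be $\F_{t_0}$-measurable and uniform on $[0,1]$. Suppose that, for each $t$,
$U$ is a.s.\ a function of $N_t$. Then $d[N]^c$ is a.s.\ singular with respect
to Lebesgue measure.
\end{lemma}

\begin{proof}
Let $c_t$ be a measurable density of the absolutely continuous part of
$d[N]^c$. Put $\alpha_t:=\sqrt{c_t}\wedge1$ and
$\nu_t(dx):=\E[\alpha_t;N_t\in dx]$. We first show, without using $U$, that
$\nu_t$ has a density $f_t$ for a.e.\ $t$, and that
\begin{equation}\label{eq:krylov}
 \int_{t_0}^{t_1}\|f_t\|_{L^2}^2\,dt\le4 .
\end{equation}
Let $(N',\alpha')$ be an independent copy, and $G:=N-N'$. Then
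$d[G]^c\ge2\alpha_t\alpha'_t\,dt$. By the Meyer--Tanaka formula, the local time
of $G$ at any level has expectation at most $\E|G_{t_1}-G_{t_0}|\le4$. The
occupation times formula gives $\E\int\one_{\{|G_t|\le\epsilon\}}d[G]^c_t\le
8\epsilon$; see \cite[Section~IV.7]{Pr} for both formulas. Partition $[-1,1]$
into intervals $I$ of length $\epsilon=2^{-n}$. Then
\[
 \int\sum_I\frac{\nu_t(I)^2}{\epsilon}\,dt
 \le\frac1\epsilon\,\E\int\one_{\{|G_t|\le\epsilon\}}\alpha_t\alpha'_t\,dt\le4 .
\]
The integrand on the left increases with $n$. It stays bounded exactly when
$\nu_t$ has a density in $L^2$, and it then converges to $\|f_t\|^2_{L^2}$. This
proves \eqref{eq:krylov}.

Now apply \eqref{eq:krylov} conditionally on each of the $\F_{t_0}$-measurable
events $\{(i-1)/n\le U<i/n\}$, $i\le n$. We obtain densities $f^i_t$ with
$f_t=\frac1n\sum_if_t^i$. Since $U$ is a function of $N_t$, these densities have
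essentially disjoint supports. Thus
\[
 \int\|f_t\|^2_{L^2}\,dt=\frac1{n^2}\sum_{i\le n}\int\|f^i_t\|^2_{L^2}\,dt
 \le\frac4n .
\]
As $n$ is arbitrary, $\alpha=0$ almost everywhere.
\end{proof}

\subsection{Splitting a jump of the filtration}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Suppose that such a selection exists. We consider only processes with $X_t=0$
for $t<1$ and $X_1=(\xi,0,\dots,0)$, where $\xi\in[0,1]$. Their classes form a
closed subset of $\FP$. All filtrations below are understood to be augmented.

\emph{Step 1: a point of continuity.} Put $v(\X):=\Var(\E[\xi\mid\F_{t_0}])$.
Let $\cY^\circ$ be the set of classes with $v>1/8$ which have a representative
whose filtration is trivial before $t_0$. This set is nonempty: reveal a fair
$\{0,1\}$-valued coin $\xi$ at time $t_0$. Let $\cY$ be its closure, a Polish
space. The function $v$ is the infimum over $u>0$ of the continuous functions
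$\frac1u\int_{t_0}^{t_0+u}\Var(\E[\xi\mid\F_t])\,dt$. So it is upper
semicontinuous, and $v\ge1/8$ on $\cY$.

By (ii), the maps
\[
 \Psi_u(\X):=\frac1u\int_{t_0}^{t_0+u}\law(N_t,\xi)\,dt
\]
are continuous. As $u\downarrow0$ they converge pointwise to
$\Psi(\X):=\law(N_{t_0},\xi)$. By Baire's theorem \cite[Section~24.B]{Ke}, the
restriction of $\Psi$ to $\cY$ has a point of continuity $\X^*$.

For $\X^*$, condition (i) shows that
$\E[\xi\mid N_{t_0}]=\E[\xi\mid\F_{t_0}]$, and this variable is not constant.
The continuous convex functions span a dense subspace of $C([-1,1])$. So there
is a continuous convex $\phi:[-1,1]\to[0,1]$ such that, for $\X^*$,
\[
 2\kappa:=|\Cov(\phi(N_{t_0}),\xi)|>0 .
\]
Let $a$ be the value of $\E\phi(N_{t_0})$ for $\X^*$. Choose
$\delta\in(0,1-t_0)$ such that every class in $\cY$ within $\rho$-distance
$3\delta$ of $\X^*$ satisfies
\begin{equation}\label{eq:near}
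 |\E\phi(N_{t_0})-a|\le\kappa/8,\qquad|\Cov(\phi(N_{t_0}),\xi)|\ge\kappa .
\end{equation}

\emph{Step 2: many noisy signals.} Choose a class in $\cY^\circ$ within distance
$\delta$ of $\X^*$, and a representative $\X$ whose filtration is trivial before
$t_0$. There is a finite-valued $\F_{t_0}$-measurable $S$ with
$\Var(\E[\xi\mid S])>1/8$. Choose $\eta\in(0,1)$ and then $n\in\N$ such that
\begin{equation}\label{eq:eta}
 (1-\eta)^2\Var(\E[\xi\mid S])>1/8,\qquad(1-\eta\kappa/2)^n\le\kappa/8 .
\end{equation}
Using independent extra randomness for each $i\le n$, let $L_i$ equal $S$ with
probability $1-\eta$, and an independent copy of $S$ otherwise. Let $U_i$ be
uniform on $[0,1]$ and independent of everything else. Put
\[
 \Lambda_i:=(L_i,U_i),\qquad\Theta:=(S,\Lambda_1,\dots,\Lambda_n).
\]
Given $S$ the $\Lambda_i$ are independent, and
\begin{equation}\label{eq:minor}
 \law(\Lambda_i\mid S)\ge\eta\,\law(\Lambda_i).
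\end{equation}
Moreover, $\Var(\E[\xi\mid\Lambda_i])=(1-\eta)^2\Var(\E[\xi\mid S])>1/8$.

Cut $[0,1]$ into intervals of equal length $\gamma\le\delta$. Let $\xi'$ be the
point of the interval containing $\xi$ whose relative position is given by an
injective Borel code of $\Theta$ with values in $(0,1)$. Then
$|\xi'-\xi|\le\gamma$, and $\Theta$ is a function of $\xi'$. Take $\gamma$ so
small that $\Var(\E[\xi'\mid\Lambda_i])>1/8$ for all $i$.

We define several processes with terminal value $\xi'$ and with filtration
trivial before $t_0$.
\begin{itemize}
\item The filtration of $\X'$ is $\sigma(\Theta)$ on $[t_0,t_0+\delta)$, and
$\F_t\vee\sigma(\Theta)$ afterwards.
\item Let $i\le n$ and $0<h<\delta$. Extend the space by a Brownian motion
$(B_s)_{s\le h}$ which is independent of $\Lambda_i$, such that $\Theta$ is a
function of $(\Lambda_i,B_h)$, and $B$ is conditionally independent of $\F$
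given $\Theta$. For this, realize the law of $\Theta$ given $\Lambda_i$ as a
function of $(\Lambda_i,B_h)$, and then sample $B$ from its conditional law
given $\Theta$. The filtration of $\X^{i,h}$ is
$\sigma(\Lambda_i,B_s:s\le(t-t_0)\wedge h)$ on $[t_0,t_0+\delta)$, and
$\F_t\vee\sigma(\Theta,B)$ afterwards.
\end{itemize}
Compare $\X'$ with $\X$ enlarged by $\Theta$ from time $t_0$ on. Likewise,
compare $\X^{i,h}$ with $\X'$ enlarged by $B$ from time $t_0$ on.
Remark~\ref{rem:enlarge} and Lemma~\ref{lem:stable} give
\[
 \rho(\X',\X)\le\delta,\qquad\rho(\X^{i,h},\X')\le h .
\]
All these classes lie in $\cY^\circ$, so they satisfy \eqref{eq:near}.

From now on we work with their selected representatives. In each of them we
write $\xi'$ for the terminal value and regard $\Theta$ as a function of $\xi'$.
The law of $(\xi',\Theta)$ is the same for all of them.

\emph{Step 3: orthogonality.} Fix $i$ and $h$. For continuous $f$ put
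$M^f_t:=\E[f(\xi')\mid\F_t]$. The process $\X^{i,h}$ has the following
properties. They depend only on the law of $\pp^1$, so they also hold for the
selected representative.
\begin{itemize}
\item On $[t_0,t_0+\delta)$ the martingale $M^f$ is continuous and has
absolutely continuous quadratic variation. This follows from Brownian martingale
representation.
\item $\law(\xi'\mid\F_{t_0})=\law(\xi'\mid\Lambda_i)$. In particular,
$\Lambda_i$ is $\F_{t_0}$-measurable, and $\xi'$ is conditionally independent of
$\F_{t_0}$ given $\Lambda_i$.
\end{itemize}
For $t\ge t_0$ we have $\law(U_i\mid\F_t)=\delta_{U_i}$. So by (i), $U_i$ is a
function of $N_t$ for every $t\in[t_0,t_0+\delta]$. By
Lemma~\ref{lem:singular}, $d[N]^c$ is singular on this interval. The
Kunita--Watanabe inequality now shows that $[N,M^f]$ is constant on
$[t_0,t_0+\delta)$. For $t$ in this interval and $A\in\F_{t_0}$ it follows that
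\[
 \E[N_tf(\xi')\one_A]=\E[N_tM^f_t\one_A]=\E[N_{t_0}M^f_{t_0}\one_A]
 =\E[N_{t_0}f(\xi')\one_A].
\]
Thus $\E[N_t\mid\F_{t_0}\vee\sigma(\xi')]=N_{t_0}$. Jensen's inequality and the
second property above give
\begin{equation}\label{eq:jensen}
 \E[\phi(N_t)\mid\xi']\ge\E[\phi(N_{t_0})\mid\xi']
 =\E[\phi(N_{t_0})\mid\Lambda_i]=:w_{i,h}(\Lambda_i).
\end{equation}

\emph{Step 4: passing to the limit.} Let $w_i$ be a weak limit of $w_{i,h}$ in
$L^2(\law(\Lambda_i))$ along a sequence $h\to0$, and put $R_i:=w_i(\Lambda_i)$.
Then $0\le R_i\le1$, and \eqref{eq:near} yields
\begin{equation}\label{eq:Ri}
 \E R_i\ge a-\kappa/8,\qquad|\Cov(R_i,\xi')|\ge\kappa .
\end{equation}
For continuous $f\ge0$ and $0<u<\delta$, inequality \eqref{eq:jensen} gives
\[
 \int\phi(x)f(y)\,\Psi_u(\X^{i,h})(dx,dy)\ge\E[w_{i,h}(\Lambda_i)f(\xi')].
\]
Let $h\to0$ along the sequence, and then $u\to0$. For the representative of
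$\X'$ we obtain $\E[\phi(N_{t_0})\mid\xi']\ge R_i$ a.s. This holds for every
$i$, so by \eqref{eq:near}
\begin{equation}\label{eq:upper}
 \E\max_{i\le n}R_i\le a+\kappa/8 .
\end{equation}

\emph{Step 5: the contradiction.} Since $|\xi'-\frac12|\le\frac12$,
\eqref{eq:Ri} implies
\[
 \kappa\le\tfrac12\E|R_i-\E R_i|=\E(R_i-\E R_i)^+
 \le\kappa/2+\P(R_i>\E R_i+\kappa/2).
\]
Put $b:=a+3\kappa/8$. Then $\P(R_i>b)\ge\kappa/2$, and in particular $b\le1$.
The $R_i$ are independent given $S$, so \eqref{eq:minor} and \eqref{eq:eta} give
\[
 \P\Big(\max_{i\le n}R_i\le b\Big)\le(1-\eta\kappa/2)^n\le\kappa/8 .
\]
Hence $\E\max_iR_i\ge b(1-\kappa/8)\ge a+\kappa/4$. This contradicts
\eqref{eq:upper}.
\end{proof}

We close by explaining why three further features of Theorem~\ref{thm:main} are
forced.

\begin{remark}\label{rem:sharp}\
\begin{enumerate}[label=(\alph*)]
\item The martingale has to run beyond time $1$. The filtration of a continuous
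process on $[0,1]$ satisfies $\F_1=\F_{1-}$, so it cannot represent a coin
tossed at time $1$.
\item The filtration of $N$ has to contain some additional noise. For a Poisson
process in its own filtration, every continuous martingale is constant.
\item The martingales cannot all have absolutely continuous quadratic variation,
so they cannot all solve It\^o equations. Let the first component of $X$ be
$U+B$, with $U$ uniform and $B$ a Brownian motion of the filtration. In any
representation as in Theorem~\ref{thm:main}, for $t>0$ the variable $U$ is a
function both of $N|_{[0,t]}$ and of $N_2$. By the Markov property it is a
function of $N_t$. So $d[N]$ is singular by Lemma~\ref{lem:singular}. It does
not vanish, since $B$ is not known at time $0$.
\end{enumerate}
\end{remark}

\end{document}
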